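# A short proof of the spectral symmetry of polygonal evolutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perpendicular bisectors of the sides of a plane polygon form a new polygon, its evolute. When the side directions are fixed, this construction is linear. A theorem of Arnold, Fuchs, Izmestiev, Tabachnikov, and Tsukerman says that its matrix has Jordan blocks of the same sizes at opposite eigenvalues. We deduce this theorem from one observation: the matrix and its transpose are the diagonal blocks of a square root of $-\mathrm{id}$. Geometrically, this square root is a quarter-turn of the plane. The proof is the same for even-gons and odd-gons and needs no genericity assumption.

## 1 Introduction

### 1.1 Evolutes of curves and polygons

The normals of a smooth plane curve envelop another curve, called its evolute. For a polygon, the role of the normals can be given to the perpendicular bisectors of the sides. They form the *$\mathcal P$-evolute* of the polygon.

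Iterations of both constructions were studied in [1]. The limit shapes in the smooth case are read off directly from a Fourier series, and we have nothing to add there. We are concerned with the main result of [1] on $\mathcal P$-evolutes, Theorem 7.

Describe an $n$-gon by the directions of its sides and by their signed distances $p=(p_1,\dots,p_n)$ from the origin. Throughout, $n\ge3$ and indices are read modulo $n$. The $\mathcal P$-evolute turns each direction by $\pi/2$ and replaces $p$ by $\mathcal Pp$, where

$$
2(\mathcal Pp)_j=-b_jp_{j-1}+(a_j-a_{j+1})p_j+b_{j+1}p_{j+1}. \tag{1}
$$

Here $a_j$ and $b_j$ are the cotangents and cosecants of the turning angles, so $b_j^2-a_j^2=1$. We state the theorem for all real solutions of this relation, as in the remark that follows its proofs in [1].

**Theorem 1** ([1, Theorem 7]). *Let $a_j,b_j$ be real numbers with $b_j^2-a_j^2=1$ for all $j$, and let $\mathcal P$ be given by (1). For every $\lambda\in\mathbb C$ and every $k\ge1$, the matrix $\mathcal P$ has equally many Jordan blocks of size $k$ at $\lambda$ and at $-\lambda$. In particular, its spectrum is invariant under $\lambda\mapsto-\lambda$, with both algebraic and geometric multiplicities.*

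### 1.2 A survey of earlier work

Two proofs are given in [1]. The first decomposes $\mathcal P$ into overlapping $2\times2$ blocks, shows that the traces of odd powers vanish, and applies Newton's identities. Odd $n$ is reduced to even $n$ by doubling. As the authors point out, this yields only the algebraic multiplicities.

The second uses the matrix $\mathcal M_\theta$ that converts $p$ into the side lengths. A multiplication of cyclically tridiagonal matrices gives $\mathcal M_\theta\mathcal P=-\mathcal P^\top\mathcal M_\theta$. A theorem of Izmestiev [5] is then invoked to invert $\mathcal M_\theta$ when the sum of the turning angles is not a multiple of $2\pi$. The remaining case, which is the case of closed polygons, is referred to continuity. This last step needs a further argument, since Jordan blocks can change in a limit; see Example 3.3.

Fuchs and Tabachnikov [3] later treated polygons in $\mathbb R^m$ with generic side directions. Using the theory of skew-Hamiltonian matrices, they showed that the non-zero eigenvalues of the second evolute map have even multiplicities. In the plane this is a statement about $\mathcal P^2$, and it does not distinguish $\lambda$ from $-\lambda$.

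### 1.3 The approach of this paper

We take the $2\times2$ blocks from the first proof in [1] and place them, without overlaps, along the diagonal of a $2n\times2n$ matrix $J$. Then $J^2=-\mathrm{id}$. In suitable coordinates, this one equation contains both the intertwining relation of the second proof and the injectivity needed to use it away from $\pm i$. These two eigenvalues are exchanged by complex conjugation.

Thus the only matrix product we evaluate entry by entry is the square of a $2\times2$ matrix. We need no traces, no parity cases, no formula for $\mathcal M_\theta$ or its kernel, and no limit.

The linear algebra in the final step is of a familiar kind. Similar pairs of identities are used by Avron, Seiler, and Simon [2] for the difference of two projections; see also Hartwig and Putcha [4] for the Jordan form of such a difference. Our contribution is Lemma 3.1, which brings this mechanism to bear on $\mathcal P$.

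Section 2 derives formula (1), to keep the paper self-contained. The whole proof of Theorem 1 is in Sections 3.1 and 3.2.

## 2 Cooriented polygons and $\mathcal P$-evolutes

### 2.1 Definitions

We follow the conventions of [1]. Given angles $\alpha_1,\dots,\alpha_n$, put

$$
\nu_j=(\cos\alpha_j,\sin\alpha_j),\qquad v_j=(-\sin\alpha_j,\cos\alpha_j).
$$

**Definition 2.1.** A *cooriented polygon* is a cyclic sequence of lines $l_j=\{X:\langle X,\nu_j\rangle=p_j\}$, cooriented by $\nu_j$, whose *turning angles* $\theta_{j+\frac12}=\alpha_{j+1}-\alpha_j$ are not multiples of $\pi$. Its *vertices* are the points $P_{j+\frac12}=l_j\cap l_{j+1}$. The $j$-th line of its *$\mathcal P$-evolute* passes through the midpoint of $P_{j-\frac12}P_{j+\frac12}$ and has the coorienting normal $v_j$.

### 2.2 Coordinate presentation

**Lemma 2.2** ([1, Theorem 4]). *The $\mathcal P$-evolute consists of the lines $\langle X,v_j\rangle=(\mathcal Pp)_j$, where $\mathcal P$ is given by (1) with $a_j=\cot\theta_{j-\frac12}$ and $b_j=\csc\theta_{j-\frac12}$.*

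**Proof.** Solving $\nu_{j\pm1}=\nu_j\cos\theta_{j\pm\frac12}\pm v_j\sin\theta_{j\pm\frac12}$ for $v_j$, we get

$$
v_j=-a_{j+1}\nu_j+b_{j+1}\nu_{j+1}=-b_j\nu_{j-1}+a_j\nu_j. \tag{2}
$$

Hence

$$
\langle P_{j+\frac12},v_j\rangle=-a_{j+1}p_j+b_{j+1}p_{j+1},\qquad
\langle P_{j-\frac12},v_j\rangle=-b_jp_{j-1}+a_jp_j.
$$

The average of these two numbers is $(\mathcal Pp)_j$. $\square$

## 3 Symmetry of the spectrum

### 3.1 A square root of $-\mathrm{id}$

Note that transposing $\mathcal P$ amounts to changing the sign of every $b_j$ in (1).

**Lemma 3.1.** *Let $b_j^2-a_j^2=1$ for all $j$. Then there are $n\times n$ matrices $M$ and $N$ such that*

$$
\begin{pmatrix}\mathcal P&N\\ M&\mathcal P^\top\end{pmatrix}^2=-\mathrm{id}. \tag{3}
$$

**Proof.** On the space of pairs $(p,q)$ of $n$-vectors, use the coordinates $x_j=p_j+q_j$ and $y_j=p_j-q_j$. Group them into the $n$ disjoint pairs $(x_{j-1},y_j)$, and define a linear map $J\colon(p,q)\mapsto(p',q')$ by

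$$
\begin{pmatrix}x'_{j-1}\\ y'_j\end{pmatrix}
=\begin{pmatrix}-a_j&b_j\\ -b_j&a_j\end{pmatrix}
\begin{pmatrix}x_{j-1}\\ y_j\end{pmatrix}. \tag{4}
$$

The square of this $2\times2$ matrix is $(a_j^2-b_j^2)\,\mathrm{id}$, so $J^2=-\mathrm{id}$.

It remains to read off the diagonal blocks of $J$ in the coordinates $(p,q)$. If $q=0$, then $x=y=p$, and

$$
2p'_j=x'_j+y'_j=(-a_{j+1}p_j+b_{j+1}p_{j+1})+(-b_jp_{j-1}+a_jp_j)=2(\mathcal Pp)_j.
$$

If $p=0$, then $x=-y=q$, and

$$
2q'_j=x'_j-y'_j=(-a_{j+1}q_j-b_{j+1}q_{j+1})+(b_jq_{j-1}+a_jq_j)=2(\mathcal P^\top q)_j.\qquad\square
$$

### 3.2 Proof of Theorem 1

Put $V_k(\lambda)=\ker(\mathcal P-\lambda)^k\subset\mathbb C^n$. The number of Jordan blocks at $\lambda$ of size at least $k$ is $\dim V_k(\lambda)-\dim V_{k-1}(\lambda)$. So it suffices to show that $\dim V_k(\lambda)=\dim V_k(-\lambda)$ for all $k$ and $\lambda$.

Since $\mathcal P$ is real, complex conjugation exchanges $V_k(i)$ and $V_k(-i)$. This settles the case $\lambda=\pm i$.

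Let $\lambda\ne\pm i$. The first block column of (3) reads

$$
NM=-(\mathcal P^2+\mathrm{id}),\qquad M\mathcal P=-\mathcal P^\top M. \tag{5}
$$

By the second identity, $(\mathcal P^\top+\lambda)^kM=(-1)^kM(\mathcal P-\lambda)^k$, so $M$ maps $V_k(\lambda)$ into $\ker(\mathcal P^\top+\lambda)^k$. By the first identity, this map is injective: $NM$ preserves $V_k(\lambda)$, and its only possible eigenvalue there is $-(\lambda^2+1)\neq0$. Transposition preserves rank, and therefore

$$
\dim V_k(\lambda)\le\dim\ker(\mathcal P^\top+\lambda)^k=\dim V_k(-\lambda).
$$

Replacing $\lambda$ by $-\lambda$ gives the opposite inequality. $\square$

### 3.3 A geometric interpretation and an example

Nothing in this subsection is needed for the proof.

**Remark 3.2.** When $a_j,b_j$ come from a polygon, the $2n$-dimensional space of Lemma 3.1 is the space of all $n$-tuples of points $X_{j+\frac12}$ in the plane, with coordinates

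$$
x_j=\langle X_{j+\frac12},\nu_j\rangle,\qquad y_j=\langle X_{j-\frac12},\nu_j\rangle.
$$

Comparing (2) with (4), one sees that $J$ rotates every point clockwise by $\pi/2$ about the origin. The subspace $q=0$ consists of the polygons with the prescribed side directions. For such a polygon,

$$
2(Mp)_j=\langle P_{j+\frac12}-P_{j-\frac12},v_j\rangle
$$

is the signed length of the $j$-th side, so $2M=\mathcal M_\theta$. Thus the relation $\mathcal M_\theta\mathcal P=-\mathcal P^\top\mathcal M_\theta$, found by computation in [1], holds because two quarter-turns make a half-turn. A different geometric derivation, by a telescoping sum, is contained in [3].

We used that $\mathcal P$ is real only at $\lambda=\pm i$. For complex $a_j,b_j$, the conclusion of Theorem 1 therefore holds at all other $\lambda$. At $\pm i$ it can fail.

**Example 3.3.** Take $n=4$, $a=(-i,\,i,\,\sqrt3,\,\sqrt3)$, and $b=(0,0,2,2)$. Then $b_j^2-a_j^2=1$ for all $j$, and

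$$
\mathcal P=\begin{pmatrix}
-i&0&0&0\\
0&\frac{i-\sqrt3}2&1&0\\
0&-1&0&1\\
0&0&-1&\frac{i+\sqrt3}2
\end{pmatrix}.
$$

The lower $3\times3$ block has characteristic polynomial $(\lambda-i)^2(\lambda+i)$. Its eigenspaces are one-dimensional, because an eigenvector with a given eigenvalue is determined by its first coordinate. Hence, as eigenvalues of $\mathcal P$, the number $i$ has geometric multiplicity $1$, while $-i$ has geometric multiplicity $2$.

Nevertheless, this matrix is a limit of matrices of the same form for which $M$ is invertible. Indeed, the complex solutions of $b_j^2-a_j^2=1$ are parametrized by $t_j=b_j+a_j\ne0$, and $\det M$ is a Laurent polynomial in the $t_j$. It is not identically zero: when all $a_j=\sqrt3$ and all $b_j=2$, the matrix $M$ is circulant, with eigenvalues $-\sqrt3,\,-\sqrt3,\,-\sqrt3\pm2$. By (5), each of the approximating matrices is similar to its negative. So the statement about Jordan blocks does not follow from the case of invertible $M$ by continuity alone.

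## 4 Future directions

For polygons in $\mathbb R^m$ with $m\ge3$, the evolute map acts between two different spaces of polygons [3], and no quarter-turn identifies them. It would be interesting to find an analog of Lemma 3.1 in that setting, and to see whether it gives an equally short proof of the theorem of Fuchs and Tabachnikov.
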